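\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true,linktoc=page]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Qld}{Qld}
\DeclareMathOperator{\AQld}{AQld}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Lk}{\mathscr{L}}
\newcommand{\As}[1]{\mathbb{A}^{#1}\setminus\{0\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
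\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Gauss formula and a realization theorem for the quadratic linking degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any perfect field, we express the quadratic linking degrees of Lemari\'e-{}-Rieusset through the local $\A^1$-degree of a Gauss map. This shows that they agree up to explicit forms of rank one, and proves the conjecture that their signatures are classical linking numbers up to sign. We then prove the converse. Over a number field, one can prescribe an arbitrary classical link at each real place together with arbitrary ambient quadratic linking degrees, provided only that the signatures match the linking numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

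In 1833, Gauss wrote the linking number of two closed curves as an integral, which computes the degree of the map sending two points to the direction of their difference. In \cite{LR}, Lemari\'e-{}-Rieusset defined linking invariants for algebraic varieties by a different route, that of Seifert surfaces. The aim of this paper is to show that the two routes meet in algebraic geometry, and to use this to determine which values these invariants take and what they say about real points.

Let $F$ be a perfect field and $X=\A^4_F\setminus\{0\}$. An \emph{oriented link} $\Lk$ with $m$ components consists of closed immersions $\varphi_1,\dots,\varphi_m:\A^2_F\setminus\{0\}\to X$ with disjoint images $Z_i$, and of orientation classes of their normal sheaves. For $m=2$, \cite{LR} constructs the quadratic linking degree $\Qld_\Lk=(d_1,d_2)$ and the ambient quadratic linking degree $\AQld_\Lk$, whose three entries lie in the Witt ring $\W(F)$. It also constructs functions $\Sigma_k$, for $k>0$ even, such that $\Sigma_k(d_1)$, $\Sigma_k(d_2)$ and $\Sigma_k(\AQld_\Lk)$ do not depend on orientations or parametrisations \cite[Theorem 1.3]{LR}. The discussion after that theorem leaves open whether these three invariants are always equal. It also conjectures that over $\R$ the degrees realize to the classical linking number up to sign, and describes this as work in progress.

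Each $\varphi_i$ extends to $\A^2_F$. The \emph{Gauss map}
\[\Phi:\A^2_F\times\A^2_F\to\A^4_F,\qquad \Phi(a,a')=\varphi_1(a)-\varphi_2(a'),\]
vanishes only at the origin, and we call its local degree $\gamma_\Lk\in\GW(F)$ the \emph{Gauss degree}. The orientation class of $Z_i$ differs from the one induced by $\varphi_i$ by a constant $c_i\in F^*/F^{*2}$ (see Definition \ref{defc}).

\begin{theorem}[Gauss formula]\label{thmgauss}
For every oriented link with two components over a perfect field, we have in $\W(F)$:
\[d_1=-\langle c_2\rangle\gamma_\Lk,\qquad d_2=\langle c_1\rangle\gamma_\Lk,\qquad \AQld_\Lk=-\langle c_1c_2\rangle\gamma_\Lk.\]
\end{theorem}

For the Hopf link, $\varphi_1(u,v)=(0,0,u,v)$, $\varphi_2(u,v)=(u,v,0,0)$ and $c_1=c_2=1$. The Gauss map is linear of determinant $1$, and the formulas read $\Qld_\Lk=(-1,1)$ and $\AQld_\Lk=-1$. In general $\gamma_\Lk$ is computed by linear algebra, without the complete intersection hypothesis of \cite[Section 3]{LR}.

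In Section \ref{secgauss} we prove Theorem \ref{thmgauss} and draw two consequences. Call $d,d'\in\W(F)$ \emph{similar} if $d'=\langle a\rangle d$ for some $a\in F^*$. The first consequence is the optimal form of \cite[Theorem 1.3]{LR}.

\begin{theorem}\label{thminv}
Let $F$ be a perfect field.
\begin{enumerate}
\item A triple of elements of $\W(F)$ is of the form $(d_1,d_2,\AQld_\Lk)$ if and only if its three entries are similar. In particular $\Sigma_k(d_1)=\Sigma_k(d_2)=\Sigma_k(\AQld_\Lk)$ for all $\Lk$ and $k$.
\item Two links can be given the same triple by changing orientation classes and parametrisations if and only if their Gauss degrees are similar in $\W(F)$.
\end{enumerate}
\end{theorem}

Thus the similarity class of $\gamma_\Lk$ is the finest invariant that can be extracted from the triple, and it takes every value. The second consequence is the conjecture of \cite{LR}. For an embedding $\sigma:F\to\R$, the real points of $\Lk$ cut out an oriented link $\Lk^\sigma$ on a small $3$-sphere around the origin (see Definition \ref{defreal}). Let $\sign_\sigma:\W(F)\to\Z$ be the signature.

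\begin{theorem}[Real realization]\label{thmreal}
For every oriented link with two components and every $\sigma:F\to\R$, we have $\sign_\sigma(\AQld_\Lk)=-\lk(\Lk^\sigma)$ and
\[\sign_\sigma(d_1)=-\sgn(\sigma(c_1))\lk(\Lk^\sigma),\qquad \sign_\sigma(d_2)=\sgn(\sigma(c_2))\lk(\Lk^\sigma).\]
\end{theorem}

In Section \ref{seccompute} we compute the Gauss degree as a sum over crossings and give examples. In Section \ref{secrealize} we use this to prove that Theorem \ref{thmreal} is the only relation between the ambient degrees and the real link types. For $i<j$, let $\AQld_{ij}$ and $\lk_{ij}$ denote the invariants of the sublink formed by the components $i$ and $j$.

\begin{theorem}[Converse]\label{thmconverse}
Let $F$ be a field of characteristic $0$ and let $\sigma_1,\dots,\sigma_r:F\to\R$ be distinct embeddings, $r\geq0$. Let $L_1,\dots,L_r$ be oriented links in $\Sm^3$ with $m$ ordered components, and let $w_{ij}\in\W(F)$ for $1\leq i<j\leq m$. The following are equivalent.
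\begin{enumerate}
\item There is an oriented link $\Lk$ over $F$ such that $\Lk^{\sigma_k}$ is isotopic to $L_k$ for all $k$ and $\AQld_{ij}(\Lk)=w_{ij}$ for all $i<j$.
\item $\sign_{\sigma_k}(w_{ij})=-\lk_{ij}(L_k)$ for all $k$ and all $i<j$.
\end{enumerate}
\end{theorem}

In particular, every classical link comes from a link over $\Q$. Moreover, two classical links are Galois conjugate exactly when their linking numbers agree modulo $2$ (Corollary \ref{corgalois}).

Several earlier works are close to ours. The definitions of \cite{LR} were extended to other motivic spheres in \cite{LRthesis}. The algebraic formula for the local degree is due to Eisenbud--Levine \cite{EL} and Khimshiashvili \cite{Khi}, and its motivic form to Kass--Wickelgren \cite{KW}. For projective space curves, Agostini and Kummer \cite{AgK} obtained a quadratic refinement of Viro's writhe \cite{Viro} as an $\A^1$-degree and as a sum over nodes. Shastri \cite{Sha} realized all knots by polynomial embeddings of $\A^1$ in $\A^3$, which Wendt and Wittich \cite{WW} study motivically. Akbulut and King \cite{AK} realized all links by real algebraic singularities. Our use of a symmetric projection, whose crossings are resolved by terms of suitable parity, follows an idea in Bode's constructive proof of their theorem \cite{Bode}. Here the surfaces must in addition be copies of $\As{2}$, embedded at all geometric points, with prescribed behaviour at several real places and in $\W(F)$.

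Appendix \ref{appendix} collects the standard properties of Witt cohomology that we use.

\section{The Gauss degree}\label{secgauss}

\subsection{Conventions and notations}

All schemes are over the perfect field $F$. We write $\A^2=\Spec F[u,v]$, and we use the coordinates $(u,v,u',v')$ on $\A^2\times\A^2$. As in Appendix \ref{appendix}, $H^p_T(Y)$ is the cohomology of the Witt sheaf with supports in $T$, the class of the origin is $t_n\in H^n_{\{0\}}(\A^n)$, and $\int(w\,t_n)=w$ for $w\in\W(F)$. In cohomological formulas, $\pm$ stands for a \emph{universal sign}: it depends only on conventions, dimensions and degrees, and not on the link or map under consideration.

We recall the definitions of \cite[Section 2.2]{LR}. Let $m=2$, $Z=Z_1\sqcup Z_2$, and let $\nu_i$ be the determinant of the normal sheaf of $Z_i$. An orientation $o_i$, that is, an isomorphism of $\nu_i$ with the square of a line bundle, turns the unit into a class $[o_i]\in H^2_{Z_i}(X)$. The \emph{Seifert class} $\mathcal S_i\in H^1(X\setminus Z)$ is the unique class with boundary $[o_i]$. The \emph{quadratic linking class} is
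\[(q_1,q_2)=\partial(\mathcal S_1\cdot\mathcal S_2)\in H^3_{Z_1}(X)\oplus H^3_{Z_2}(X).\]
Through $o_i$ and $\varphi_i$, the class $q_i$ corresponds to a class $\alpha_i\in H^1(\As{2})$. Taking boundaries at the origin, one sets
\[d_i=\int\partial\alpha_i,\qquad \AQld_\Lk=\int\partial q_1.\]
In \cite{LR} the coefficients are Milnor--Witt $K$-theory sheaves. We have inverted $\eta$, which does not change the result since $K^{\mathrm{MW}}_{-2}(F)=\W(F)$.

\subsection{Definition of the Gauss degree}

\begin{lemma}\label{lemfinite}
A closed immersion $\varphi:\As{2}\to X$ extends to a finite morphism $\varphi:\A^2\to\A^4$, and $\varphi^{-1}(0)=\{0\}$ as a set.
\end{lemma}

\begin{proof}
Let $Z$ be the image and $Y$ the normalisation of its closure $\overline Z\subset Z\cup\{0\}$. Then $Y$ is a normal affine surface containing $Z$ with finite complement. Hence $\mathcal O(Y)=\mathcal O(Z)=F[u,v]$ and $Y=\A^2$. The morphism $Y\to\overline Z$ is finite and is an isomorphism over $Z$, so it sends the origin to the origin.
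\end{proof}

\begin{definition}[Orientation constants]\label{defc}
The sheaf $\nu_i$ has a generator given locally by $e_1\wedge e_2$, where $\det(\partial_u\varphi_i,\partial_v\varphi_i,e_1,e_2)=1$. By \cite[Lemma 2.15]{LR}, the orientation class of $Z_i$ is represented by the isomorphism $\nu_i\to\mathcal O\otimes\mathcal O$ sending this generator to $c_i\otimes1$, for some $c_i\in F^*$. The constant $c_i$ is unique up to squares, and every value occurs.
\end{definition}

Let $\Phi=(\Phi_1,\dots,\Phi_n):\A^n\to\A^n$ satisfy $\Phi^{-1}(0)=\{0\}$. Write $\Phi_i=\sum_j a_{ij}x_j$, and choose a linear form $\ell$ on the finite algebra $F[x_1,\dots,x_n]/(\Phi_1,\dots,\Phi_n)$ with $\ell(\det(a_{ij}))=1$. The class of the bilinear form $(p,q)\mapsto\ell(pq)$ is the \emph{local degree} $\deg_0\Phi\in\GW(F)$. It equals Morel's degree of the endomorphism of $\A^n/(\As{n})$ induced by $\Phi$ \cite[Main Theorem]{KW}.

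\begin{definition}[Gauss degree]
By Lemma \ref{lemfinite} and the disjointness of the components, the map $\Phi(a,a')=\varphi_1(a)-\varphi_2(a')$ satisfies $\Phi^{-1}(0)=\{0\}$. We put $\gamma_\Lk=\deg_0\Phi$, and use the same letter for its image in $\W(F)$. For a link with $m$ components, $\gamma_{ij}$ is the Gauss degree of the components $i<j$.
\end{definition}

\subsection{The Gauss formula}

\begin{proof}[Proof of Theorem \ref{thmgauss}]
Multiplying $o_1$ and $o_2$ by constants $a_1$ and $a_2$ multiplies $d_1$, $d_2$ and $\AQld_\Lk$ by $\langle a_2\rangle$, $\langle a_1\rangle$ and $\langle a_1a_2\rangle$ respectively \cite[Lemma 2.16]{LR}. We may therefore assume $c_1=c_2=1$. Then, up to universal signs, the identifications $H^p(\As{2})\simeq H^{p+2}_{Z_i}(X)$ given by $o_i$ and $\varphi_i$ are the pushforwards $\varphi_{i*}$ of (A2).

\textbf{First step: $d_i=\pm\AQld_\Lk$.} We have $q_i=\pm\varphi_{i*}\alpha_i$. The extension of $\varphi_i$ to $\A^2$ is finite, so (A2) and (A3) give
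\[\int\partial q_i=\pm\int\varphi_{i*}\partial\alpha_i=\pm d_i.\]
Since $(q_1,q_2)$ is a boundary, $q_1+q_2$ vanishes in $H^3(X)$. Hence $\int\partial q_2=-\int\partial q_1=-\AQld_\Lk$.

\textbf{Second step: reduction to an intersection product.} Put $\theta_i=\varphi_{i*}(1)\in H^2_{\overline{Z_i}}(\A^4)$. Its restriction to $X$ is $\pm[o_i]$. As $H^1(\A^4)=H^2(\A^4)=0$, there is a unique $s_i\in H^1(\A^4\setminus\overline{Z_i})$ with $\partial s_i=\theta_i$. The restriction of $s_i$ to $X\setminus Z$ has boundary $\pm[o_i]$, so it is $\pm\mathcal S_i$.

The class $s_2$ is defined on $X\setminus Z_2$, which contains $Z_1$. The Leibniz rule (A1) for this pair gives
\[q_1=\pm\,\theta_1\cdot s_2\in H^3_{Z_1}(X\setminus Z_2)=H^3_{Z_1}(X).\]
We apply the rule again, now on $\A^4$ with the closed sets $\overline{Z_1}$ and $\overline{Z_2}$, whose intersection is $\{0\}$. It gives $\partial q_1=\pm\,\theta_1\cdot\partial s_2$. Thus $\AQld_\Lk=\pm\int\theta_1\cdot\theta_2$.

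\textbf{Third step: reduction to the diagonal.} Let $\Delta:\A^4\to\A^8$ be the diagonal, $\delta:\A^8\to\A^4$ the difference map and $\psi=\varphi_1\times\varphi_2:\A^4\to\A^8$. Then $\psi$ is finite and $\Phi=\delta\circ\psi$. By (A2) and (A3), $\psi_*(1)=\pm\,\theta_1\times\theta_2$ and $\Delta_*(1)=\pm\,\delta^*t_4$. The supports of these two classes meet only at the origin. Using the projection formula twice, we get
\begin{align*}
\int\theta_1\cdot\theta_2&=\pm\int\Delta_*\Delta^*(\theta_1\times\theta_2)=\pm\int\psi_*(1)\cdot\delta^*t_4\\
&=\pm\int\psi_*\psi^*\delta^*t_4=\pm\int\Phi^*t_4.
\end{align*}
By (A4), $\int\Phi^*t_4=\gamma_\Lk$.

\textbf{Fourth step: the signs.} Each of $d_1$, $d_2$ and $\AQld_\Lk$ is now $\gamma_\Lk$ times a universal sign. For the Hopf link, $c_1=c_2=1$ and $\Phi=(-u',-v',u,v)$, so $\gamma_\Lk=1$. Its three degrees are $-1$, $1$ and $-1$ by \cite[Example 4.1]{LR}. This determines the signs.
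\end{proof}

\begin{remark}\label{rkhomotopy}
Being a degree, $\gamma_\Lk\in\GW(F)$ is constant in any family $(\varphi_1,\varphi_2)$ over $\A^1$ whose Gauss maps all have zero set $\{0\}$. The members of the family need not be embeddings, so this is an analogue of invariance under link homotopy.
\end{remark}

\subsection{Invariants of the quadratic linking degree}

\begin{proof}[Proof of Theorem \ref{thminv}]
(1) Since $-1=\langle-1\rangle$ in $\W(F)$, Theorem \ref{thmgauss} shows that the three entries are similar to $\gamma_\Lk$. The functions $\Sigma_k$ are constant on similarity classes, by the proof of \cite[Theorem 2.21]{LR}.

Conversely, consider a triple $(\langle a\rangle w,\langle b\rangle w,w)$. Proposition \ref{proprange} below provides a link with $\gamma_\Lk=\langle ab\rangle w$. Orienting it so that $c_1=a$ and $c_2=-b$ gives the required triple.

(2) Replacing $\varphi_1(u,v)$ by $\varphi_1(au,v)$ multiplies $\gamma_\Lk$ by $\langle a\rangle$. So if two links have similar Gauss degrees, we can make these equal in $\W(F)$, and then choose orientations with the same constants $c_i$. Conversely, the similarity class of $\gamma_\Lk$ is that of $\AQld_\Lk$, which is unaffected by the allowed changes \cite[Lemma 2.16]{LR}.
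\end{proof}

\subsection{Real realization}

Let $\sigma:F\to\R$, and regard the $\varphi_i$ as maps $\R^2\to\R^4$. The polynomial $|\varphi_i|^2$ is proper, vanishes only at $0$ and has finitely many critical values. For small $\varepsilon>0$, put $D_i=\{|\varphi_i|\leq\varepsilon\}$. Then $D_i\setminus\{0\}\simeq\partial D_i\times(0,\varepsilon]$. The punctured plane has a single end at $0$, so $\partial D_i$ is connected and $D_i$ is a disc.

\begin{definition}[Real realization]\label{defreal}
The link $\Lk^\sigma$ is the union of the knots $K_i=\varphi_i(\partial D_i)=Z_i(\R)\cap\Sm^3_\varepsilon$. The sphere $\Sm^3_\varepsilon$ is oriented as the boundary of the ball $B^4_\varepsilon$. The knot $K_i$ has the boundary orientation of $D_i$ if $\sigma(c_i)>0$, and the opposite one otherwise.
\end{definition}

The oriented isotopy type does not depend on $\varepsilon$. Nor does it depend on the parametrisations, since a reparametrisation divides $c_i$ by its Jacobian.

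\begin{proof}[Proof of Theorem \ref{thmreal}]
By Theorem \ref{thmgauss}, it suffices to show that $\sign_\sigma\gamma_\Lk=\lk(K_1,K_2)$ when both knots have the boundary orientation. By \cite{EL,Khi}, this signature is the topological degree of $\Phi$ at $0$.

The only zero of $\Phi$ on $D_1\times D_2$ is the origin. So the degree is the signed number of solutions in $D_1\times D_2$ of $\varphi_1(a)=\varphi_2(a')+e$, for a small regular value $e$. The sign of a solution is that of
\[\det(d\varphi_1,-d\varphi_2)=\det(d\varphi_1,d\varphi_2).\]
This count is the intersection number in $B^4_\varepsilon$ of the $2$-chains $\varphi_1(D_1)$ and $\varphi_2(D_2)$, which are bounded by $K_1$ and $K_2$. It is therefore their linking number \cite[Section 5.D]{Rol}.
\end{proof}

The last argument does not use that $D_i$ is a disc. It applies to every sphere centred at $0$ and transverse to $Z(\R)$, for instance to the link at infinity.

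\section{How to compute the Gauss degree}\label{seccompute}

\subsection{Assumptions and notations}\label{subass}

Let $\Phi=(G,H):\A^4\to\A^3\times\A^1$ satisfy $\Phi^{-1}(0)=\{0\}$. We assume that $G$ is smooth along $C=G^{-1}(0)\setminus\{0\}$, and that $C$ is a union of punctured lines in the following sense. There are finitely many nonzero vectors $p\in F_p^4$, with $F_p/F$ finite, such that the maps
\[\iota_p:\A^1_{F_p}\to\A^4,\qquad s\mapsto sp,\]
induce an isomorphism $\bigsqcup_p\mathbb G_{m,F_p}\simeq C$.

Let $\omega$ be the standard volume form. The kernel of $dG$ at $sp$ is spanned by $p$. Hence there is a unit $J_p(s)\in F_p[s^{\pm1}]$ such that, for every linear form $\ell$,
\begin{equation}\label{eqJ}
dG_1\wedge dG_2\wedge dG_3\wedge\ell=J_p(s)\,\ell(p)\,\omega\quad\text{at the point }sp.
\end{equation}
The function $H(sp)$ is also a unit, so we can write $J_p(s)H(sp)=b_p\,s^{e_p}$ with $b_p\in F_p^*$ and $e_p\in\Z$.

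\subsection{The crossing formula}

\begin{proposition}\label{propcross}
Under the assumptions of Subsection \ref{subass}, we have in $\W(F)$:
\[\deg_0\Phi=\sum_{p\,:\,e_p\ \mathrm{odd}}\Tr_{F_p/F}\langle b_p\rangle.\]
\end{proposition}

\begin{proof}
By (A3), $t_4=\pm\,t_3\times\partial\langle s\rangle$. Pulling back and using (A1), we find
\[\Phi^*t_4=\pm\,\partial\big(G^*t_3\cdot\langle H\rangle\big),\qquad\text{where }\partial:H^3_C(X)\to H^4_{\{0\}}(\A^4).\]
On $X$, the class $G^*t_3$ is the unit on $C$, twisted by the generator of the normal determinant dual to $dG_1\wedge dG_2\wedge dG_3$. The class $\iota_{p*}(1)$ is the unit twisted by $e_1\wedge e_2\wedge e_3$, where $\omega(e_1,e_2,e_3,p)=\pm1$. By \eqref{eqJ}, it follows that $G^*t_3=\pm\sum_p\iota_{p*}\langle J_p\rangle$ on $X$. The maps $\iota_p$ are finite, so (A2) gives
\[\Phi^*t_4=\pm\sum_p\iota_{p*}\,\partial\langle b_ps^{e_p}\rangle.\]
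The residue of $\langle b_ps^{e_p}\rangle$ is $\langle b_p\rangle$ if $e_p$ is odd and $0$ otherwise. At the origin, $\iota_{p*}$ is the trace. By (A4), this proves the formula up to a universal sign, and the case $\Phi=\mathrm{id}$ shows that the sign is $+1$.
\end{proof}

\subsection{Examples}

The first family is a homogeneous version of the realization of quadratic forms by rational functions; compare \cite{Caz}.

\begin{proposition}\label{proprange}
Over any perfect field, every $w\in\W(F)$ is the Gauss degree of a link.
\end{proposition}

\begin{proof}
Write $w=\sum_{l=1}^n\langle b_l\rangle$ with $1\leq n\leq|F|$. This is possible because $n\leq2$ suffices over a finite field. Choose distinct $\lambda_1,\dots,\lambda_n\in F$. Put $P=\prod_l(u-\lambda_lv)$, and choose a form $Q$ of degree $n$ with $Q(\lambda_l,1)=b_l/\partial_uP(\lambda_l,1)$ for all $l$.

The forms $P$ and $Q$ are coprime, so $\varphi_1=(u,v,P,Q)$ and $\varphi_2=(u,v,0,0)$ define a link. Its Gauss map has $G=(u-u',v-v',P)$ and $H=Q$. On the line through $p=(\lambda_l,1,\lambda_l,1)$ we have $J_p=\partial_uP(\lambda_l,1)s^{n-1}$, so $J_pH=b_ls^{2n-1}$. Proposition \ref{propcross} gives $\gamma_\Lk=w$.
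\end{proof}

\begin{example}[Binary links]
In characteristic different from $2$, the link $B_a$ of \cite[Examples 4.2]{LR} is given by $(u,v,P,Q)$ and $(u,v,-P,-Q)$, where $P=u(u-v)$ and $Q=((1+a)u-v)v$. It has $c_1=c_2=-1$. On the lines through $(0,1,0,1)$ and $(1,1,1,1)$, we find $J_pH=4s^3$ and $J_pH=4as^3$. Thus $\gamma=1+\langle a\rangle$. Theorem \ref{thmgauss} gives $\Qld=(\gamma,-\gamma)$ and $\AQld=-\gamma$, in agreement with \cite{LR}.
\end{example}

\begin{example}
Let $\varphi_1=(u,v^2,v^3,uv)$ and $\varphi_2=(0,u,0,v)$. The surface $\overline{Z_1}$ is not normal and has an isolated singularity, so it is not a complete intersection. The local algebra of $\Phi$ is $F[v]/(v^3)$, and $\det(a_{ij})=-v^2$. Hence $\gamma=\langle1\rangle+2\langle-1\rangle\in\GW(F)$. With suitable orientations, this link has the same three degrees as the Hopf link. The rank of $\gamma$ shows that no family as in Remark \ref{rkhomotopy} joins the two.
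\end{example}

\section{Links with prescribed degrees and real realizations}\label{secrealize}

In this section $F$ has characteristic $0$. We introduce link diagrams labelled by elements of $F^*$, show that each of them comes from a link over $F$, and then construct the diagrams needed for Theorem \ref{thmconverse}.

\subsection{Labelled diagrams}

Let $\Gamma$ be the disjoint union of $m$ copies of the counterclockwise unit circle in $\R^2$. We draw diagrams on $\Sm^2$. They describe links in $\Sm^2\times\R$, with the product orientation, regarded as $\Sm^3$ minus two points. A crossing is positive if the tangent of the upper strand, followed by that of the lower strand, is a direct basis. Thus the sign of a crossing determines which strand is above.

\begin{definition}[$F$-diagram]
A \emph{symmetric shadow} is an immersion $\kappa:\Gamma\to\Sm^2$ with $\kappa(-a)=-\kappa(a)$, whose only multiple points are transverse double points, called crossings. An \emph{$F$-diagram} $D$ is a symmetric shadow together with a label $\beta(c)\in F^*$ for each crossing $c$, such that $\beta(-c)=\beta(c)$ or $\beta(-c)=-\beta(c)$. The pair $\{c,-c\}$ is called \emph{odd} in the first case and \emph{even} in the second. For $i<j$, put
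\[w_{ij}(D)=\sum\langle\beta(c)\rangle\in\W(F),\]
the sum being over the odd pairs $\{c,-c\}$ of crossings between the components $i$ and $j$. For $\sigma:F\to\R$, let $D^\sigma$ be the link with shadow $\kappa$ in which each crossing $c$ has the sign of $\sigma(\beta(c))$.
\end{definition}

The linking number is half the sum of the signs of the crossings between two components. Hence
\begin{equation}\label{eqlk}
\lk_{ij}(D^\sigma)=\sign_\sigma w_{ij}(D).
\end{equation}

\subsection{From diagrams to links}

\begin{proposition}\label{propalg}
For every $F$-diagram $D$ there is an oriented link $\Lk$ over $F$ with all $c_i=1$, such that $\gamma_{ij}=w_{ij}(D)$ in $\W(F)$ for all $i<j$, and $\Lk^\sigma$ is isotopic to $D^\sigma$ for every $\sigma:F\to\R$.
\end{proposition}

\begin{proof}
Let $S$ be the disjoint union of $m$ copies of $\As{2}$, and let $P=S/\Gm$, a union of $m$ projective lines. By a \emph{form} on $S$ we mean a binary form of the same degree on each copy. We construct $\varphi=(f,h):S\to X$, where $f$ has three coordinates and draws the shadow, and $h$ separates the strands.

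\textbf{First step: approximating the shadow.} For an odd integer $n$, the numbers $(n_1,n_2,n_3)=(n,n+2,n+4)$ are odd and pairwise coprime. Let $V$ be the $\Q$-vector space of triples $f$ of forms on $S$ of these degrees. Then $f(sa)=s\star f(a)$, where $s\star x=(s^{n_1}x_1,s^{n_2}x_2,s^{n_3}x_3)$. Every $x\in\R^3\setminus\{0\}$ is uniquely of the form $\rho(x)\star\pi(x)$ with $\rho(x)>0$ and $\pi(x)\in\Sm^2$.

Approximate $\kappa:\Gamma\to\R^3$ in the $C^1$ topology by trigonometric polynomials with odd frequencies. After multiplication of their terms by powers of $u^2+v^2$, these are restrictions of an element of $V(\R)$, for every large odd $n$. As $n\to\infty$, the ratios $n_l/n$ tend to $1$, so $\pi$ tends to the radial projection in the $C^1$ topology near $\Sm^2$.

Let $\Omega\subset V(\R)$ be the set of $f$ for which $\pi\circ f|_\Gamma$ is defined and is isotopic to $\kappa$ through symmetric shadows. Symmetric shadows are stable under small odd $C^1$ perturbations. So $\Omega$ is open, and it is nonempty for large $n$. Fix such an $n\geq\max(5,2R)$, where $R$ is the number of antipodal pairs of crossings.

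\textbf{Second step: general position.} The action $\star$ is free on the set of points of $\A^3$ with at most one zero coordinate. Let $B$ be the quotient of this set, a smooth surface. Call $f$ \emph{good} if, on geometric points, it takes values in this set and the induced map $\bar f:P\to B$ is an immersion whose only multiple points are transverse double points.

Forms of degree at least $5$ have arbitrary $1$-jets at any three distinct points of $P$. So the four ways of failing have the following codimensions in $V$:
\begin{itemize}
\item two coordinates vanish at a given point: codimension $2$;
\item $d\bar f$ vanishes at a given point: codimension $2$;
\item two given points have the same image and the same tangent: codimension $3$;
\item three given points have the same image: codimension $4$.
\end{itemize}
The points vary in families of dimensions $1$, $1$, $2$ and $3$. Hence all $f$ outside a proper Zariski closed subset of $V$ are good. Choose $f^0\in\Omega$ outside this subset.

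Select one crossing $c$ in each antipodal pair. Represent it by $p_c=(a_c,a'_c)\in S(\R)^2$ with $f^0(a_c)=f^0(a'_c)$ and $\pi(f^0(a_c))=c$. We order the pair so that the component of $a_c$ has the smaller or equal index. These $2R$ points have distinct images in $P$. As $n\geq2R$, the $3R$ linear equations $f(a_c)=f(a'_c)$ on $V$ are independent, so their solution space varies continuously with the $p_c$.

Move the $p_c$ to nearby rational points, and choose a rational solution $f$ close to $f^0$. It is good and belongs to $\Omega$. The $R$ points $p_c$ still account for all the antipodal pairs of crossings. From now on we take $\kappa=\pi\circ f|_\Gamma$, with the labels carried along.

Let $G(a,a')=f(a)-f(a')$ and
\[C=\{(a,a')\in S\times S:\ a\neq a',\ G(a,a')=0\}.\]
Since the action is free, the two points of such a pair have distinct images in $P$. Since $f$ is good, $G$ is smooth along $C$, and $C$ is a $\Gm$-torsor over a finite \'etale scheme. By Hilbert's Theorem 90, $C$ is a union of punctured lines as in Subsection \ref{subass}. We call the lines through the $p_c$ and their transposes \emph{visible}, and the other lines \emph{hidden}. All real points of $C$ lie on visible lines.

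By homogeneity, on each line the function $J_p$ of \eqref{eqJ} is a constant times $s^e$, where $e=\sum_l(n_l-1)$ is even. For $p=p_c$, call this constant $j_c\in\Q^*$.

\textbf{Third step: the last coordinate.} Let $T\subset P$ be the finite set of geometric points lying over double points of $\bar f$. Each belongs to exactly one double point. Choose an even integer $N>\max(n+4,|T|)$, so that forms of degree at least $N$ take arbitrary values over $T$.

There is a form $g$ of degree $N$ over $\Q$ which vanishes at all $a_c$ and $a'_c$, and satisfies $g(a)\neq g(a')$ on every hidden line. Indeed, each of these finitely many inequalities excludes a proper subspace of the space of forms vanishing at the $a_c$ and $a_c'$.

For each selected crossing $c$, choose an integer $k_c\geq N$ which is odd if and only if $\{c,-c\}$ is odd. Choose a form $g_c$ of degree $k_c$ over $\Q$ with $g_c(a_c)=1$ which vanishes at all other points of $T$. Put
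\[h=g+\sum_c\frac{\beta(c)}{j_c}\,g_c,\qquad H(a,a')=h(a)-h(a').\]
On a hidden line, $H$ is a nonzero multiple of $s^N$. On the line through $p_c$, we have
\begin{equation}\label{eqJH}
J_{p_c}(s)\,H(sp_c)=\beta(c)\,s^{e+k_c}.
\end{equation}

So $H$ does not vanish on $C$, and $\varphi=(f,h):S\to X$ is injective on geometric points. It is unramified because $f$ is. It is finite because, on each plane, $f$ is given by forms whose only common zero is the origin. Hence $\varphi$ is a closed immersion. We orient its components so that all $c_i=1$.

The Gauss map of the components $i<j$ is $(G,H)$, restricted to the product of the corresponding planes. In Proposition \ref{propcross}, the hidden lines have the even exponent $e+N$ and contribute nothing. By \eqref{eqJH}, the visible lines contribute $w_{ij}(D)$.

\textbf{Fourth step: the real link.} Fix $\sigma$. For $\lambda\in[0,1]$, define on $S(\R)$ the function
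\[h_\lambda=g+\sum_c\frac{\sigma(\beta(c))}{j_c}\,(\rho\circ f)^{\lambda(N-k_c)}g_c.\]
At a real point $(a,a')$ of $C$, the difference $h_\lambda(a)-h_\lambda(a')$ is a positive multiple of $H(a,a')$. So each $(f,h_\lambda)$ is an injective immersion.

Every term of $h_\lambda$ is positively homogeneous of degree at least $N$. For $a\in\Gamma$ and $0<s\leq1$, the $s$-derivative of $h_\lambda(sa)^2$ is therefore $O(s^{2N-1})$, uniformly in $a$ and $\lambda$. That of $|f(sa)|^2$ is at least a positive constant times $s^{2n_3-1}$, and $N>n_3$. Thus $|(f,h_\lambda)(sa)|$ has positive derivative on an interval $(0,s_0]$ independent of $a$ and $\lambda$. For $s\geq s_0$ it is bounded below by a positive constant. So for small $\varepsilon$, the image of each ray meets $\Sm^3_\varepsilon$ exactly once, and transversally. As $\lambda$ varies, we obtain an isotopy from $\Lk^\sigma$ to the link of $(f,h_1)$.

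The image of $(f,h_1)$ is invariant under the action of $\R_{>0}$ with weights $(n_1,n_2,n_3,N)$. Identify $\Sm^3_\varepsilon$ with the orbit space, and use the orientation-preserving chart
\[(x,t)\mapsto(\pi(x),\,t/\rho(x)^N)\in\Sm^2\times\R.\]
In this chart the link has shadow $\kappa$. At the crossing given by $(a,a')$, the strand through $a$ is above if and only if $H(a,a')>0$.

It remains to find the signs of the crossings. Use polar coordinates $(r,\theta,r',\theta')$, and let $E$ be the vector generating the action $\star$ at $f(a)=f(a')$. The partial derivatives of $G$ are $E/r$, $\partial_\theta f(a)$, $-E/r'$ and $-\partial_\theta f(a')$. Hence
\[(dG_1\wedge dG_2\wedge dG_3\wedge dr')/\omega\]
is a positive multiple of $\det(E,\partial_\theta f(a),\partial_\theta f(a'))$. This determinant is positive exactly when the tangents of $\kappa$ at $a$ and at $a'$ form a direct basis.

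At the point $sp_c$, with $s\in\{1,-1\}$, the number $dr'(p_c)$ has the sign of $s$. By \eqref{eqJ} and \eqref{eqJH}, the crossing $sc$ therefore has the sign of
\[s\,J_{p_c}(s)H(sp_c)=\sigma(\beta(c))\,s^{1+k_c}=\sigma(\beta(sc)),\]
where the last equality is our choice of the parity of $k_c$. The link is thus $D^\sigma$.
\end{proof}

\subsection{Changing the link at one real place}

We use the following classical result. Murakami--Nakanishi \cite{MN} and Matveev \cite{Mat} proved that links with the same linking numbers are related by $\Delta$-moves. For the description of a sequence of such moves as a single band sum, see \cite[Section 2]{TY} and \cite[Theorem 3.17]{Hab}.

\begin{theorem}\label{thmMN}
Let $L$ and $L'$ be oriented links with $m$ ordered components and the same pairwise linking numbers. Up to isotopy, $L'$ is a band sum of $L$ with finitely many copies of the Borromean rings, of the following kind. The copies lie in disjoint balls which miss $L$. Each ring is joined to $L$ by one band, attached to its outer arc in the usual three-circle diagram. The bands are disjoint, and avoid the balls except at these attachments.
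\end{theorem}

In the three-circle diagram, any two rings cross twice, with the same ring above both times. If the relation ``is above'' is cyclic, we have the Borromean rings. If it is a total order, the rings bound disjoint discs stacked one above the other, and we call them \emph{stacked}.

\begin{lemma}\label{lemplace}
Let $\sigma_1,\dots,\sigma_r:F\to\R$ be distinct, let $D$ be an $F$-diagram, and let $L'$ have the same linking numbers as $D^{\sigma_k}$. There is an $F$-diagram $D'$ such that, up to isotopy,
\[D'^{\sigma_k}=L',\qquad D'^{\sigma_l}=D^{\sigma_l}\ \text{ for } l\neq k,\]
and $w_{ij}(D')=w_{ij}(D)$ for all $i<j$.
\end{lemma}

\begin{proof}
By weak approximation there is $\xi\in F^*$ with $\sigma_k(\xi)>0$ and $\sigma_l(\xi)<0$ for $l\neq k$.

Apply Theorem \ref{thmMN} to $D^{\sigma_k}$ and $L'$. Shrink the balls, make the bands thin, and project. We get a diagram of $L'$ obtained from that of $D^{\sigma_k}$ by adding three-circle diagrams in small discs, and bands which otherwise avoid these discs. A band may have half-twists. It passes as a whole above or below each strand or band that it meets.

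We may assume that the cores of the bands and the centres of the discs are in general position after projection to $\R\mathbb P^2$, among themselves and with respect to the old shadow. Now add the antipodal images of all the discs and bands. After reparametrising on antipodal intervals, we obtain a symmetric shadow.

We choose upper strands at the new crossings as follows.
\begin{itemize}
\item Keep all the choices made in the diagram of $L'$. In each original disc, name the rings so that $A$ is above $B$, $B$ is above $C$, and $C$ is above $A$.
\item In the antipodal disc, with the corresponding names, put $A$ above $B$, and $C$ above both $A$ and $B$.
\item Make the remaining choices arbitrarily, subject to each band passing above or below as a whole.
\end{itemize}
Label each new crossing by its sign, except that the crossings between rings $A$ and $B$, in the original and in the antipodal discs, are labelled by $\xi$ times their sign. The old crossings keep their labels. Antipodal labels agree up to sign, so this is an $F$-diagram $D'$.

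Passing from $\sigma_k$ to $\sigma_l$ changes, among the new crossings, exactly those between $A$ and $B$. From top to bottom, the rings are arranged as follows:
\[\begin{array}{c|cc}
&\text{original disc}&\text{antipodal disc}\\\hline
\sigma_k&\text{Borromean}&\text{stacked }C,A,B\\
\sigma_l,\ l\neq k&\text{stacked }B,C,A&\text{stacked }C,B,A
\end{array}\]
When three rings are stacked, each ring's disc together with its band is an embedded disc. These discs are disjoint, and their interiors miss the link. They can be retracted without moving anything else. This gives $D'^{\sigma_k}=L'$ and $D'^{\sigma_l}=D^{\sigma_l}$.

Finally, consider the new crossings between distinct components. Half-twists give none, since both edges of a band belong to one component. So these crossings come in couples: either the two edges of a band crossing one strand, which may be an edge of another band, or the two crossings of two rings. The couples can be chosen compatibly with the antipodal map.

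The two crossings $c,c'$ of a couple involve the same components and have opposite signs, so $\beta(c')=-\beta(c)$. Likewise $\beta(-c')=-\beta(-c)$. Hence $\{c,-c\}$ and $\{c',-c'\}$ are both even or both odd, and in the odd case their contributions to $w_{ij}$ cancel.
\end{proof}

\subsection{The realization theorem}

\begin{proof}[Proof of Theorem \ref{thmconverse}]
Theorem \ref{thmreal}, applied to each sublink with two components, shows that (1) implies (2).

Assume (2). Write $-w_{ij}=\sum_{l=1}^{n_{ij}}\langle b_{ijl}\rangle$, and choose an odd positive integer $M$ with $M\geq n_{ij}$ for all $i<j$. Choose distinct $\tau_1,\dots,\tau_m\in[0,2\pi)$. Let the $i$-th component be the curve on $\Sm^2$ whose latitude at longitude $\theta$ is $\sin(M\theta+\tau_i)$. These curves form a symmetric shadow, in which any two components meet in $M$ antipodal pairs of crossings.

Among the pairs between the components $i$ and $j$, label $n_{ij}$ of them by $\beta(c)=\beta(-c)=b_{ijl}$. Label the others by $\beta(c)=1$ and $\beta(-c)=-1$. The resulting $F$-diagram $D$ has $w_{ij}(D)=-w_{ij}$. By \eqref{eqlk} and (2), $D^{\sigma_k}$ and $L_k$ have the same linking numbers for every $k$.

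Apply Lemma \ref{lemplace} successively for $k=1,\dots,r$, and then Proposition \ref{propalg}. We obtain a link with $\Lk^{\sigma_k}$ isotopic to $L_k$, all $c_i=1$, and $\gamma_{ij}=-w_{ij}$. By Theorem \ref{thmgauss}, $\AQld_{ij}(\Lk)=w_{ij}$.
\end{proof}

\begin{corollary}\label{corgalois}
Let $L$ and $L'$ be oriented links in $\Sm^3$ with $m$ ordered components. They are two real realizations of one link over a number field if and only if $\lk_{ij}(L)\equiv\lk_{ij}(L')\pmod2$ for all $i<j$. In that case the field can be taken to be $\Q(\sqrt2)$.
\end{corollary}

\begin{proof}
All signatures of a Witt class are congruent to its rank modulo $2$. Conversely, the class $p\langle1\rangle+q\langle\sqrt2\rangle$, with $p,q\in\Z$, has signatures $p+q$ and $p-q$. Apply Theorem \ref{thmconverse}.
\end{proof}

\begin{remark}
The construction also controls the lift to $\GW(F)$. The curve $G=0$ is a generically reduced complete intersection. So the rank of $\gamma_{ij}$ is the sum of the orders of vanishing of $H$ along its geometric lines. Replacing one $k_c$ by $k_c+2$, for a crossing between $i$ and $j$, raises this rank by $2$ and changes none of the other invariants. Hence in Theorem \ref{thmconverse} one can also prescribe $\gamma_{ij}\in\GW(F)$ to be any lift of $-w_{ij}$ of sufficiently large rank. We do not determine which classes of small rank occur. There are restrictions, since not every form is a local degree \cite{QSW}.
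\end{remark}

\appendix

\section{Witt cohomology with supports}\label{appendix}

Let $\mathbf W$ be the unramified Witt sheaf, which is $\underline K^{\mathrm{MW}}_*$ with $\eta$ inverted. For $Y$ smooth over $F$ and $T\subset Y$ closed, put $H^p_T(Y)=H^p_T(Y,\mathbf W)$. This group is computed by the part of the Rost--Schmid complex supported on $T$. We trivialise the canonical bundles of affine spaces, and of their open subsets, by the ordered coordinates.

The facts below are standard. See \cite[Chapter 5]{Mor} for the complex and homotopy invariance, \cite[Sections 2 and 3]{Fas} and \cite{Fel} for the operations, and \cite{Deg} for transfers in all characteristics. Since $\langle-1\rangle=-1$ in $\W(F)$, reordering twists only produces signs.

\begin{itemize}
\item[(A1)] There are pullbacks, products $H^p_T(Y)\times H^q_{T'}(Y)\to H^{p+q}_{T\cap T'}(Y)$ which are commutative up to sign, and boundary maps
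\[\partial:H^p_{T\setminus T'}(Y\setminus T')\to H^{p+1}_{T\cap T'}(Y).\]
Products and boundary maps commute with pullbacks. For $\alpha\in H^p_T(Y)$ and $\beta\in H^q(Y\setminus T')$, the Leibniz rule $\partial(\alpha\cdot\beta)=\pm\,\alpha\cdot\partial\beta$ holds.

\item[(A2)] Let $f:Y'\to Y$ be a finite morphism of smooth schemes with trivialised canonical bundles, and let $e=\dim Y-\dim Y'$. The transfers of the residue field extensions define a pushforward
\[f_*:H^p_T(Y')\to H^{p+e}_{f(T)}(Y).\]
For a closed immersion, it comes from the inclusion of a subcomplex. For a finite extension of $F$, it is the trace. Up to sign, it is functorial and compatible with exterior products, with restriction to open subsets of $Y$ and with boundary maps. The projection formula $f_*(\alpha\cdot f^*\beta)=\pm f_*\alpha\cdot\beta$ holds for classes with supports.

\item[(A3)] We have $H^p(\A^n)=0$ for $p>0$, and $H^p(\As{n})=0$ for $p\neq0,n-1$. The $\W(F)$-module $H^n_{\{0\}}(\A^n)$ is free on the class $t_n$ of the origin. By functoriality, $\int f_*\alpha=\pm\int\alpha$ for every finite morphism $f$ of affine spaces over $F$ preserving the origin.

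Moreover $t_n\times t_{n'}=\pm t_{n+n'}$ and $t_1=\pm\partial\langle s\rangle$, where $s$ is the coordinate of $\A^1$. If $G:Y\to\A^n$ is smooth along $G^{-1}(0)$, then $\pm G^*t_n$ is the unit on $G^{-1}(0)$, twisted by the generator of the normal determinant dual to $dG_1\wedge\dots\wedge dG_n$.

\item[(A4)] If $\Phi:\A^n\to\A^n$ satisfies $\Phi^{-1}(0)=\{0\}$, then $\Phi^*t_n=\deg_0(\Phi)\,t_n$. Indeed, Witt cohomology is represented in the stable motivic homotopy category, and the endomorphism ring $\GW(F)$ of the sphere acts on it through $\GW(F)\to\W(F)$. The endomorphism induced by $\Phi$ has class $\deg_0\Phi$ by \cite{KW}.
\end{itemize}

\end{document}
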